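\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\setenumerate[1]{leftmargin=*,labelindent=0pt,label=(\roman*)}

\renewcommand{\phi}{\varphi}
\newcommand{\bbR}{\mathbb{R}}
\DeclareMathOperator{\scal}{scal}

\begin{document}

\title{A spectral proof of the lock principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the positive mass theorem of Frenck--Hanke--Hirsch
for spin manifolds with both mean-concave and mean-convex corners.
In contrast to the known proofs, it involves neither initial data sets nor a
transmission problem.
Each smooth piece is treated on its own, and the only information passed
across a corner is a lower bound for its first Dirac eigenvalue.
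\end{abstract}

\maketitle

\section{Introduction}

By work of Miao \cite{Mia02} and Shi--Tam \cite{ST02}, the positive mass
theorem tolerates a corner along a hypersurface if the corner is
\emph{mean-convex}, meaning that the mean curvature does not increase as one
crosses it towards infinity.
Frenck--Hanke--Hirsch \cite{FHH26} discovered that \emph{mean-concave} corners
are admissible too, as long as mean-convex corners further out make up for
them. They call this the \emph{lock principle}.

\medskip

Their proof equips the manifold with an auxiliary second fundamental form,
constructs a hyperbolic rotation at each corner, and invokes the positive mass
theorem for creased initial data of Kazaras--Khuri--Lin \cite{KKL25}.
That theorem rests on an existence and regularity theory for the Dirac--Witten
operator with transmission conditions.
Alves Sab\'in--Arloro--Qin--Wizel \cite{AAQW26} have since shortened the
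construction of the rotations and generalized the result, again by way of
\cite{KKL25}.
The purpose of this note is to show that the lock principle follows directly
from the Schr\"odinger--Lichnerowicz formula on the individual smooth pieces.

\medskip

We keep the notation of \cite{FHH26}. Consider a connected spin manifold
\[
    M=M_0\cup_{\Sigma_1}\dots\cup_{\Sigma_N}M_N
\]
of dimension $n\ge3$, cut into pieces along closed hypersurfaces
$\Sigma_\ell$, which need not be connected.
Each piece $M_\ell$ carries a metric $g_\ell$, smooth up to the boundary, and
we require that
\begin{itemize}
    \item $g_{\ell-1}$ and $g_\ell$ induce the same metric on $\Sigma_\ell$,
    \item $\scal_{g_\ell}\ge0$ for all $\ell$,
    \item $M_0$ is complete,\footnote{This includes the case of compact $M_0$.
    No condition on $M_0$ is spelled out in \cite{FHH26}, but one is needed, as
    the Schwarzschild metric of negative mass shows.}
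    the pieces $M_1,\dots,M_{N-1}$ are compact, and $M_N$ is connected and
    asymptotically flat.
\end{itemize}
As usual, asymptotic flatness means that outside a compact set $M_N$ consists
of finitely many Euclidean ends, on which $g_N-\delta=O_2(|x|^{-\tau})$ with
$\tau>\frac{n-2}{2}$ and the scalar curvature is integrable.
Let $H_{\ell,-}$ and $H_{\ell,+}$ be the mean curvatures of $\Sigma_\ell$ in
$M_{\ell-1}$ and in $M_\ell$. Both refer to the normal pointing into $M_\ell$,
with the sign for which the outward normal of the unit sphere in $\bbR^n$ gives
$n-1$. Put $\underline H_{\ell,-}\coloneqq\min H_{\ell,-}$ and
$\overline H_{\ell,+}\coloneqq\max H_{\ell,+}$.

\begin{theorem}[{\cite[Theorem 1]{FHH26}}]\label{thm main}
Let all $H_{\ell,\pm}$ be positive. Suppose that, for some $1\le\Lambda<N$,
\[
    \underline H_{\ell,-}\le\overline H_{\ell,+}\quad\text{if }\ell\le\Lambda,
    \qquad\qquad
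    \underline H_{\ell,-}\ge\overline H_{\ell,+}\quad\text{if }\ell>\Lambda,
\]
and that
\begin{equation}\label{eq sum}
    \sum_{\ell=1}^N\left(\underline H_{\ell,-}^2-\overline H_{\ell,+}^2\right)\ge0.
\end{equation}
Then every end of $M_N$ has nonnegative ADM mass.
\end{theorem}

For a closed Riemannian spin manifold $\Sigma$, let $\lambda(\Sigma)\ge0$ be
the smallest absolute value of an eigenvalue of its Dirac operator.
The idea of our proof is to follow the quantity
\[
    H^2-4\lambda(\Sigma)^2
\]
from $\Sigma_1$ out to $\Sigma_N$. It starts out nonpositive, and we show that
nonnegative upper bounds for it persist across each smooth piece.
Since $\lambda$ is \emph{intrinsic}, the jump at $\Sigma_\ell$ is exactly
$\overline H_{\ell,+}^2-\underline H_{\ell,-}^2$, which accounts for the squares
in \eqref{eq sum}.
We end up with $H_{N,+}\le2\lambda(\Sigma_N)$. This is the boundary condition in
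Herzlich's version \cite{Her97,Her02} of Witten's theorem \cite{Wit81}.
We include the few lines needed to reprove it, so that no positive mass theorem
is used as a black box.

\medskip

The ingredients have the following origins.
For compact $M_0$, the initial bound is the inequality of
Hijazi--Montiel--Zhang \cite[Theorem 6]{HMZ01}, and we adopt their use of an
eigenspinor as Atiyah--Patodi--Singer boundary datum.
Shifted operators like $D_s$ and $A_s$ below were used by
Hijazi--Montiel--Rold\'an \cite{HMR03} to handle negative lower bounds on the
scalar curvature. Raulot \cite{Rau26}, building on B\"ar \cite{Bae26}, used a
small imaginary shift to extend the inequality of \cite{HMZ01} to complete
manifolds.
The idea of storing the accumulated defect in one constant per piece is from
\cite{FHH26}.
What we add is that the shift carries an eigenvalue bound from one boundary
component to another, and that this already implies Theorem~\ref{thm main}.
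Section~\ref{sec remarks} records what else the argument gives.

\section{Proof of Theorem \ref*{thm main}}

We will apply the next lemma to $M_0,\dots,M_{N-1}$ in turn.
In this section, $W$ is a complete Riemannian spin $n$-manifold with compact
boundary and $\scal\ge0$. We write $\nu$ for the \emph{outward} unit normal of
$\partial W$ and $H$ for the corresponding mean curvature.

\begin{lemma}\label{lemma main}
Let $\partial W=\Sigma'\sqcup\Sigma$ be a splitting into unions of components,
where $\Sigma\neq\emptyset$ and $\Sigma'$ may be empty. Then for every $t\ge0$,
\[
    H\ge-\sqrt{4\lambda(\Sigma')^2+t}\quad\text{on }\Sigma'
    \qquad\Longrightarrow\qquad
    \min_\Sigma H\le\sqrt{4\lambda(\Sigma)^2+t}.
\]
\end{lemma}

We first recall some standard formulas; see, for example, \cite{HMZ01}.
Let $D$ be the Dirac operator on the complex spinor bundle of $W$, where vectors
act by Clifford multiplication with $X^2=-|X|^2$.
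For a local orthonormal frame $(e_a)$ of $\partial W$, the boundary operator
\[
    A\coloneqq\tfrac12H+\sum_{a=1}^{n-1}\nu\,e_a\nabla_{e_a}
\]
is self-adjoint and anticommutes with $\nu$. Up to signs, it consists of one or
two copies of the intrinsic Dirac operator of $\partial W$.
Thus, on a union $\Gamma$ of boundary components, the lowest eigenvalue of $A^2$
is $\lambda(\Gamma)^2$.
For smooth spinors with compact support, which may meet $\partial W$, the
formulas of Green and Schr\"odinger--Lichnerowicz read
\begin{gather}
    \int_W\bigl(\langle D\psi,\eta\rangle-\langle\psi,D\eta\rangle\bigr)
    =\int_{\partial W}\langle\nu\psi,\eta\rangle,\label{eq green}\\
    \int_W|D\psi|^2=\int_W\bigl(|\nabla\psi|^2+\tfrac14\scal|\psi|^2\bigr)
    +\int_{\partial W}\bigl\langle(\tfrac12H-A)\psi,\psi\bigr\rangle.\label{eq SL}
\end{gather}

For $s\in\bbR$, put
\[
    D_s\coloneqq D+is,\qquad A_s\coloneqq A+is\nu.
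\]
Since $i\nu$ is a self-adjoint involution anticommuting with $A$, the operator
$A_s$ is self-adjoint and satisfies
\begin{equation}\label{eq algebra}
    A_s^2=A^2+s^2,\qquad A_s\nu=-\nu A_{-s}.
\end{equation}
Taking $\eta=is\psi$ in \eqref{eq green} gives
$2\operatorname{Re}\int_W\langle D\psi,is\psi\rangle
=-\int_{\partial W}\langle is\nu\psi,\psi\rangle$.
Together with \eqref{eq SL}, this yields
\begin{equation}\label{eq basic}
    \int_W|D_s\psi|^2\ge\int_W\bigl(|\nabla\psi|^2+s^2|\psi|^2\bigr)
    +\int_{\partial W}\bigl\langle(\tfrac12H-A_s)\psi,\psi\bigr\rangle.
\end{equation}

Let $V_s$ be the space of smooth compactly supported spinors whose boundary
values are $L^2$-orthogonal to all eigenspinors of $A_s$ with nonnegative
eigenvalue. Call $s$ \emph{admissible} if
\[
    H\ge-2\sqrt{\lambda(\Gamma)^2+s^2}
    \qquad\text{on each component $\Gamma$ of $\partial W$}.
\]
By \eqref{eq algebra}, the negative eigenvalues of $A_s$ on $\Gamma$ are at most
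$-\sqrt{\lambda(\Gamma)^2+s^2}$. For admissible $s$, we therefore have
\begin{equation}\label{eq sign}
    \int_\Gamma\bigl\langle(\tfrac12H-A_s)v,v\bigr\rangle\ge0
    \qquad\text{for all $v\in V_s$ and each component $\Gamma$.}
\end{equation}

We also need the standard regularity theorem for the Atiyah--Patodi--Singer
condition, in the following form.
\begin{quote}
Let $\eta\in L^2(W)$ solve $D_s\eta=0$ weakly in the interior.
Then $\eta$ has a boundary value in $H^{-1/2}(\partial W)$, and
\eqref{eq green} holds for all smooth compactly supported $\psi$.
If this boundary value pairs to zero with all eigenspinors of $A_s$ with
nonnegative eigenvalue, then $\eta$ is smooth up to the boundary.
\end{quote}
This is contained in \cite[Theorems 6.7 and 6.11]{BB12}; see also the summary in
\cite{BB16}. These theorems apply for each $s\in\bbR$, because $D_s$ is of Dirac
type and $A_s$ is self-adjoint with the same principal symbol as $A$, hence
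adapted to $D_s$.

\begin{lemma}\label{lemma dense}
Let $s$ be admissible. If $s=0$, suppose also that $W$ is connected, has
infinite volume, and satisfies $\lambda(\partial W)>0$.
Then $D_s(V_s)$ is dense in $L^2(W)$.
\end{lemma}

\begin{proof}
This is the usual duality argument.
Let $\eta\in L^2(W)$ be orthogonal to $D_s(V_s)$.
Then $D_{-s}\eta=0$ weakly in the interior, and \eqref{eq green} gives
$\int_{\partial W}\langle\nu v,\eta\rangle=0$ for all $v\in V_s$.
Let $\phi$ be an eigenspinor of $A_{-s}$ with eigenvalue $\mu\ge0$.
By \eqref{eq algebra}, we have $\mu^2\ge\lambda(\partial W)^2+s^2>0$ and
$A_s\nu\phi=-\mu\nu\phi$.
So $\nu\phi$ extends to some $v\in V_s$, and hence
$\int_{\partial W}\langle\phi,\eta\rangle=0$.
By the regularity theorem for $-s$, the spinor $\eta$ is smooth.

As $W$ is complete, there are compactly supported smooth functions $\chi_j$ with
$|d\chi_j|\le1/j$ which equal $1$ on an exhausting sequence of compact sets
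containing $\partial W$. Then $\chi_j\eta\in V_{-s}$.
Since $-s$ is admissible as well, \eqref{eq basic} and \eqref{eq sign} give
\[
    \int_W\bigl(|\nabla(\chi_j\eta)|^2+s^2|\chi_j\eta|^2\bigr)
    \le\int_W|D_{-s}(\chi_j\eta)|^2\le\frac1{j^2}\int_W|\eta|^2.
\]
Letting $j\to\infty$, we find $s\eta=0$ and $\nabla\eta=0$.
If $s\ne0$, then $\eta=0$. If $s=0$, then $|\eta|$ is constant and square
integrable on a manifold of infinite volume, so again $\eta=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma main}]
We may suppose that $h\coloneqq\min_\Sigma H>0$.
We may also suppose that $t>0$, as the case $t=0$ follows by letting
$t\searrow0$. Choose $s$ with $4s^2=t$. Then $s$ is nonzero and admissible.

Put $\mu\coloneqq\sqrt{\lambda(\Sigma)^2+s^2}$.
By the first identity in \eqref{eq algebra}, one of $\pm\mu$ is an eigenvalue of
$A_s$ on $\Sigma$. By the second, we can arrange that $+\mu$ is one, replacing
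$s$ by $-s$ if necessary.
Let $\phi$ be a corresponding eigenspinor with $\int_\Sigma|\phi|^2=1$, and
extend it to a smooth compactly supported spinor $\psi_0$ which vanishes on
$\Sigma'$.

Now apply \eqref{eq basic} to $\psi_0+v$ with $v\in V_s$.
The contribution of $\Sigma'$ is nonnegative by \eqref{eq sign}.
On $\Sigma$, we have $H\ge h>0$, and $v$ lies in the negative spectral subspace
of $A_s$, which is orthogonal to $\phi$. Therefore
\begin{align*}
    \int_W|D_s\psi_0+D_sv|^2
    &\ge\int_\Sigma\bigl\langle(\tfrac12h-A_s)(\phi+v),\phi+v\bigr\rangle\\
    &=\tfrac12h-\mu+\int_\Sigma\bigl\langle(\tfrac12h-A_s)v,v\bigr\rangle
    \ \ge\ \tfrac12h-\mu.
\end{align*}
By Lemma~\ref{lemma dense}, the infimum of the left-hand side over $v\in V_s$ is
zero. Hence $h\le2\mu=\sqrt{4\lambda(\Sigma)^2+t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
The two sides of $\Sigma_\ell$ induce the same metric and spin structure on it,
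so $\lambda_\ell\coloneqq\lambda(\Sigma_\ell)$ is well defined.
For $0\le\ell\le N$, let
\[
    t_\ell\coloneqq\sum_{j=\ell+1}^N\left(\underline H_{j,-}^2-\overline H_{j,+}^2\right).
\]
These numbers are nonnegative: for $\ell\ge\Lambda$ every summand is, and for
$\ell<\Lambda$ we have $t_\ell\ge t_0\ge0$ by \eqref{eq sum}.
We claim that for $1\le\ell\le N$,
\begin{equation}\label{eq induction}
    \underline H_{\ell,-}^2\le4\lambda_\ell^2+t_{\ell-1}
    \qquad\text{and}\qquad
    \overline H_{\ell,+}^2\le4\lambda_\ell^2+t_\ell.
\end{equation}
The two inequalities are equivalent by the definition of $t_\ell$.
Since $\underline H_{\ell,-}>0$, the first follows from Lemma~\ref{lemma main}
with $W=M_{\ell-1}$, $\Sigma=\Sigma_\ell$ and $t=t_{\ell-1}$, once the hypothesis
on $\Sigma'$ is checked.
For $\ell=1$, the set $\Sigma'$ is empty.
For $\ell>1$, we have $H=-H_{\ell-1,+}$ on $\Sigma'=\Sigma_{\ell-1}$, and the
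hypothesis is the second inequality for $\ell-1$.
This proves \eqref{eq induction} by induction. As $t_N=0$, we obtain
\begin{equation}\label{eq herzlich}
    0<\overline H_{N,+}\le2\lambda_N.
\end{equation}

\medskip

It remains to run the argument of Witten and Herzlich on $W=M_N$, where
$H=-H_{N,+}$. By \eqref{eq herzlich}, the value $s=0$ is admissible and
Lemma~\ref{lemma dense} applies.
Fix an end, with ADM mass $m$.
Let $\psi_0$ be a smooth spinor which vanishes near $\Sigma_N$ and on the other
ends, and which far out in the chosen end has unit length and constant
components in the orthonormal frame $(g_N^{-1/2}\partial_j)$.
Then $\nabla\psi_0=O(|x|^{-\tau-1})$, so $D\psi_0\in L^2(W)$.

For $v\in V_0$, apply \eqref{eq SL} to $\psi_0+v$ on the region enclosed by large
coordinate spheres. The interior terms on the right are nonnegative, and so is
the contribution of $\Sigma_N$, by \eqref{eq sign}.
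On the sphere $S_r$ in the chosen end, $v$ vanishes for large $r$, and Witten's
expression for the mass is
\[
    \lim_{r\to\infty}\int_{S_r}\bigl\langle(\tfrac12H-A)\psi_0,\psi_0\bigr\rangle
    =-\tfrac12(n-1)\,\omega_{n-1}\,m,
\]
where $\omega_{n-1}$ is the area of the unit sphere; see \cite{Wit81},
\cite[Section 6]{Bar86} or \cite[Chapter 5]{Lee19}. Hence
\[
    \int_W|D\psi_0+Dv|^2\ge-\tfrac12(n-1)\,\omega_{n-1}\,m
    \qquad\text{for all }v\in V_0.
\]
By Lemma~\ref{lemma dense}, the infimum of the left-hand side is zero.
Thus $m\ge0$.
\end{proof}

\section{Concluding remarks}\label{sec remarks}

We close with three comments on the scope of the argument.

\medskip

\begin{enumerate}[itemsep=.5em]
    \item The index $\Lambda$ and condition \eqref{eq sum} served only to ensure
    that $t_0,\dots,t_{N-1}\ge0$. Under this weaker assumption, mean-concave and
    mean-convex corners may alternate. For compact connected inner pieces, this
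    also follows from \cite{AAQW26}. That paper contains pointwise and
    distance-dependent refinements which we do not address.

    \item The pieces do not have to fit together. The induction
    \eqref{eq induction} goes through whenever the outer boundary of $M_{\ell-1}$
    has a value of $\lambda$ no larger than that of the inner boundary of
    $M_\ell$. The two need not even be diffeomorphic.

    \item A centered sphere of area radius $r$ in the Schwarzschild manifold of
    mass $m$ has $H^2-4\lambda^2=-2(n-1)^2\,m\,r^{-n}$. One may thus read
    Lemma~\ref{lemma main} as saying that a negative mean mass density cannot
    become more negative across a region of nonnegative scalar curvature.
\end{enumerate}

\end{document}
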